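# The Central Limit Theorem for Non-Stationary Strongly Mixing Random Fields on Metric Spaces: Expanders and Critical Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peligrad, and Bradley and Tone, proved the Lindeberg central limit theorem for non-stationary strongly mixing random fields on $\mathbb Z^d$, with no mixing rate, when an interlaced maximal correlation is less than 1. We determine the index sets on which such a theorem is true. On a metric space of bounded geometry, it holds if and only if the space does not weakly contain an expander. On graphs of degree at most $D$, a $\rho^*$-mixing rate $\theta(r)$ guarantees it if and only if $\liminf_r (D-1)^{r/2}\theta(r)=0$. On an arbitrary metric space, the critical exponential mixing rate is identified with a rate of concentration of measure. In the absence of expanders we also prove Feller's converse: the Lindeberg condition is necessary.

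**Keywords:** Central limit theorem · non-stationary random fields · strong mixing · Lindeberg condition · expanders · concentration of measure

**Mathematics Subject Classification:** 60F05 · 60G60 · 05C48

## 1 Introduction

Spatial data are often attached to the nodes of a network or to irregularly placed sites, rather than to a lattice. Stationarity is then unavailable, and one may be prepared to assume little more than that distant regions are nearly independent. On $\mathbb Z^d$, qualitative assumptions of this kind give a central limit theorem (CLT), by the work of Peligrad [19] and of Bradley and Tone [6]. This paper determines on which other index sets they do so, and how fast the dependence must decay on the remaining ones.

For two $\sigma$-fields $\mathcal A,\mathcal B$ of a probability space, let
$$\alpha(\mathcal A,\mathcal B):=\sup_{A\in\mathcal A,\,B\in\mathcal B}|P(A\cap B)-P(A)P(B)|,\qquad \rho(\mathcal A,\mathcal B):=\sup|\mathrm{Corr}(f,g)|,$$
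where $f\in L^2(\mathcal A)$ and $g\in L^2(\mathcal B)$ are real.

Suppose $(M,\mathrm{dist})$ is a countable metric space. Infinite distances are allowed, so that a sequence of finite graphs can be treated as one graph. The space has *bounded geometry* if
$$V(r):=\sup_{x\in M}\operatorname{card}\{y:\mathrm{dist}(x,y)<r\}<\infty\quad\text{for every }r\in\mathbb N .$$

Let $X=(X_x,\,x\in\Lambda)$ be a random field on a finite set $\Lambda\subseteq M$, and write $\mathcal F(A):=\sigma(X_x,\,x\in A)$ for $A\subseteq\Lambda$. Define
$$\alpha^*(X,r):=\sup_{\mathrm{dist}(A,B)\ge r}\alpha(\mathcal F(A),\mathcal F(B)),\qquad \rho^*(X,r):=\sup_{\mathrm{dist}(A,B)\ge r}\rho(\mathcal F(A),\mathcal F(B)).$$
Let $\rho^\circ(X)$ be the supremum of $\rho(\mathcal F(A),\mathcal F(B))$ over all disjoint $A,B$. On a graph, $\rho^\circ(X)=\rho^*(X,1)$.

An *array* on $M$ is a sequence of such fields $X^{(n)}=(X^{(n)}_x,\,x\in\Lambda_n)$, centered and square integrable, whose sums $S_n:=\sum_xX^{(n)}_x$ have variances $\sigma_n^2>0$. Put
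$$\alpha^*(r):=\limsup_n\alpha^*(X^{(n)},r),\qquad\rho^*(r):=\limsup_n\rho^*(X^{(n)},r).$$
The question is whether the three conditions
$$\alpha^*(r)\to0\quad\text{as }r\to\infty,\tag{1.1}$$
$$\sup_n\rho^\circ(X^{(n)})<1,\tag{1.2}$$
$$\forall\varepsilon>0,\quad \sigma_n^{-2}\sum_{x\in\Lambda_n}E\big(X_x^{(n)}\big)^2I\big(|X_x^{(n)}|>\varepsilon\sigma_n\big)\to0\tag{1.3}$$
imply the CLT
$$S_n/\sigma_n\Rightarrow N(0,1).\tag{1.4}$$

On $\mathbb Z^d$, Bradley and Tone use smaller coefficients. In $\alpha(X,r)$, the sets $A,B$ must lie in half-spaces $\{x_v\le j\}$ and $\{x_v\ge j+r\}$ for some coordinate $v$. In $\rho'(X,r)$, their projections on some coordinate axis must be at distance at least $r$. Their theorem says that (1.4) follows from (1.3) and
$$\lim_{r\to\infty}\sup_n\alpha(X^{(n)},r)=0,\qquad\sup_n\rho'(X^{(n)},1)<1.\tag{1.5}$$
As they point out, the bound on the maximal correlation cannot be dropped, even for stationary sequences.

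The results are Theorems 1.1–1.4 below. Section 2 collects background material. Section 3 contains the lemma on which the method rests, and Section 4 uses it to show that a failure of the CLT forces concentration of measure on the index set. Section 5 constructs counterexamples and completes the proofs of Theorems 1.1 and 1.3. Theorem 1.2 is proved in Section 6 and Theorem 1.4 in Section 7. Section 8 relaxes (1.2).

An *expander* is a sequence of finite graphs $\Gamma_n$ with bounded degrees and $|\Gamma_n|\to\infty$, which all have the same *expansion* $h>0$: every set $P$ of at most half the vertices is joined to its complement by at least $h|P|$ edges. Following Gromov [9], a space $M$ of bounded geometry *weakly contains* this expander if there are uniformly Lipschitz maps $f_n:\Gamma_n\to M$ with $\max_x|f_n^{-1}(x)|/|\Gamma_n|\to0$.

**Theorem 1.1.** *Suppose $M$ has bounded geometry. Conditions (1.1)–(1.3) imply (1.4) for every array on $M$ if and only if $M$ does not weakly contain an expander. If it does contain one, there is a counterexample for which $\sup_n\rho^*(X^{(n)},r)$ decays exponentially in $r$.*

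Weakly contained expanders prevent a coarse embedding into Hilbert space. So the CLT holds, with no mixing rate, on uniformly discrete subsets of Euclidean and hyperbolic spaces, on trees of bounded degree, and on Cayley graphs of finitely generated amenable, hyperbolic or linear groups (see [10, 17]). It also holds on some spaces with no such embedding [1]. It fails on the Cayley graphs of the groups constructed in [9, 18].

In the presence of expanders a rate is needed. For graphs of a given degree we find it exactly.

**Theorem 1.2.** (I) *Suppose $M$ has bounded geometry. If an array satisfies (1.2), (1.3) and*
$$\liminf_{r\to\infty}V(r)\,\rho^*(r)^2=0,\tag{1.6}$$
*then (1.4) holds.*

(II) *Suppose $D\ge3$ is an integer and $\theta(1),\theta(2),\dots$ are positive numbers. The following are equivalent:*

(a) *On every graph of degree at most $D$, every array satisfying (1.2), (1.3) and $\sup_n\rho^*(X^{(n)},r)\le\theta(r)$ for all $r$ satisfies (1.4).*

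(b) $\liminf_{r\to\infty}(D-1)^{r/2}\,\theta(r)=0$.

The next theorem treats an individual space, with no assumption on its geometry. For a finitely supported probability measure $\mu$ on $M$, define
$$\kappa(\mu,r):=\sup\big\{\sqrt{\mu(A)\mu(B)}:\ \mathrm{dist}(A,B)\ge r\big\}.$$
For a sequence $(\mu_n)$ of such measures, put $\kappa(r):=\limsup_n\kappa(\mu_n,r)$. Call the sequence *diffuse* if $\max_x\mu_n(x)\to0$, and *concentrated* if $\kappa(r)\to0$ as $r\to\infty$.

**Theorem 1.3.** *Suppose $M$ is any countable metric space.*

(I) *Conditions (1.1)–(1.3) imply (1.4) for every array on $M$ if and only if no diffuse sequence on $M$ is concentrated.*

(II) *Suppose $b\ge1$. Conditions (1.2), (1.3) and $\sum_rb^r\rho^*(r)<\infty$ imply (1.4) for every array on $M$ if and only if no diffuse sequence on $M$ satisfies $\sum_rb^r\kappa(r)<\infty$.*

Where no rate is needed, the whole Lindeberg–Feller theorem holds.

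**Theorem 1.4.** *Suppose either that no diffuse sequence on $M$ is concentrated and the array satisfies (1.1) and (1.2), or that $M=\mathbb Z^d$ and the array satisfies (1.5). Suppose also that*
$$\sigma_n^{-2}\max_xE\big(X^{(n)}_x\big)^2\to0.\tag{1.7}$$
*Then every subsequential limit law of $S_n/\sigma_n$ is infinitely divisible, and (1.4) holds if and only if (1.3) holds.*

On $\mathbb Z^d$, the sufficiency of (1.3) is due to Peligrad [19] for $d=1$ and to Bradley and Tone [6] in general. Their proof is an induction on $d$. The proof here uses neither result. For normalized partial sums of a single non-stationary strongly mixing sequence, the limit laws were studied by Bradley and Jurek [5].

The CLTs for mixing fields on graphs and groups known to us, such as [2, 7, 12, 20], assume a rate of decay tied to the growth of the index set. For instance, Condition NF of Kojevnikov, Marmer and Song [12] asks for decay faster than $\pi^{-3r}$, where $\pi$ bounds the expected degrees, together with more than four moments. Their dependence coefficient is weaker than $\rho^*$ and they do not assume (1.2), so their theorem is not contained in ours.

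Diffuse concentrated sequences are essentially the "ghostly measured asymptotic expanders" that Li, Špakula and Zhang [14] study in connection with operator algebras. The auxiliary Lemma 5.2 is a variant of their structure theorem.

## 2 Background Results

The following moment inequalities come from [4, Theorems 28.9, 28.10(I) and 29.30]. They are restated in [6, Section 2].

**Theorem 2.1.** *Suppose $d,m\in\mathbb N$ and $0\le\bar\rho<1$. There is a constant $K=K(d,m,\bar\rho)$ such that every finite, centered, square integrable field $Y$ on $\mathbb Z^d$ with $\rho'(Y,m)\le\bar\rho$ satisfies*
$$E\Big(\sum Y_x\Big)^2\le K\sum EY_x^2,\tag{2.1}$$
$$E\Big(\sum Y_x\Big)^4\le K\Big[\sum EY_x^4+\Big(\sum EY_x^2\Big)^2\Big].\tag{2.2}$$
*If $m=1$, then also*
$$\sum EY_x^2\le K\,E\Big(\sum Y_x\Big)^2.\tag{2.3}$$

A finite field on $M$ with $\rho^\circ\le\bar\rho$, enumerated in any order, is a field on $\mathbb Z$ with $\rho'(\cdot,1)\le\bar\rho$. Also, replacing each variable by a function of itself increases no dependence coefficient. Hence under (1.2) or (1.5), the inequalities (2.1)–(2.3) apply, with one constant $K$, to all centered square integrable variables $Y_x=g_x(X_x^{(n)})$, summed over any subset of $\Lambda_n$.

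We also use the standard covariance inequalities [4]. Suppose $f$ is $\mathcal A$-measurable, $g$ is $\mathcal B$-measurable, and $\alpha,\rho$ are the coefficients of $(\mathcal A,\mathcal B)$. Then $\alpha\le\rho$, and
$$|Efg-Ef\,Eg|\le\begin{cases}16\,\alpha\,\|f\|_\infty\|g\|_\infty&(f,g\text{ complex}),\\ 8\,\alpha^{1/2}\|f\|_4\|g\|_4&(f,g\text{ real}),\\ \rho\,\|f\|_2\|g\|_2&(f\text{ real},\ g\text{ complex}).\end{cases}\tag{2.4}$$

**Theorem 2.2** (Khinchin; see [8, §§24, 26]). *Suppose that for each $n$ the finitely many variables $\zeta_{n,i}$ are independent, that $\max_iP(|\zeta_{n,i}|>\varepsilon)\to0$ for all $\varepsilon>0$, and that $\sum_i\zeta_{n,i}$ converges in law. Then the limit is infinitely divisible. If it is normal, then $\sum_iP(|\zeta_{n,i}|>\varepsilon)\to0$ for all $\varepsilon>0$.*

**Theorem 2.3.** (I) *There are $D_0\in\mathbb N$ and $h_0>0$ such that for every $w\in\mathbb N$, some graph on $w$ vertices has degree at most $D_0$ and expansion $h_0$.*

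(II) *For every $D\ge3$ there are arbitrarily large finite, connected, bipartite $D$-regular graphs whose adjacency eigenvalues other than $\pm D$ have modulus at most $2\sqrt{D-1}$.*

Part (I) follows from the Margulis expanders on $k^2$ vertices [11] by merging vertices in groups of at most four. Part (II) is the theorem of Marcus, Spielman and Srivastava [16] on Ramanujan graphs.

## 3 "Extraction Lemma"

We treat two settings at once.

- In the *metric setting*, $\mathcal U$ is the class of all real 1-Lipschitz functions on $M$, and the *mixing assumptions* are (1.1) and (1.2).
- In the *lattice setting*, $M=\mathbb Z^d$, the class $\mathcal U$ consists of the coordinate functions and their negatives, and the mixing assumptions are (1.5).

Call $A,B$ *$r$-separated* if there are $u\in\mathcal U$ and $j\in\mathbb R$ with $u\le j$ on $A$ and $u\ge j+r$ on $B$. In the metric setting this means $\mathrm{dist}(A,B)\ge r$, as one sees from $u=\min(r,\mathrm{dist}(\cdot,A))$. Let $\alpha_n(r)$ and $\rho_n(r)$ be the coefficients of $X^{(n)}$ taken over $r$-separated pairs. From now on $\kappa(\mu,r)$ is also taken over these pairs.

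In the lattice setting, no diffuse sequence is concentrated. Indeed, suppose $\kappa(\mu,r)^2<1/(8d)$, and let $m_v$ be a median of the coordinate $x_v$. Each of the $2d$ sets $\{\pm(x_v-m_v)\ge r\}$ has mass less than $1/(4d)$. So a box with at most $(2r)^d$ points has mass greater than $1/2$.

The next lemma concerns a set function that is negligible on small sets and nearly subadditive on separated sets. If it is not negligible on the whole index set, the lemma finds a concentrated piece. Choosing that piece by maximizing a ratio is in the spirit of the extraction of expanding subgraphs by Komlós and Szemerédi [13].

**Lemma 3.1.** *For each $n$, let $\mu_n$ be a probability measure on a finite set $\Lambda_n\subseteq M$, and let $\Psi_n$ be a real function on the subsets of $\Lambda_n$. Suppose $C,\lambda>0$, $0\le\delta_n\to0$, and $\lim_r\limsup_n\beta_n(r)=0$. Suppose that $\Psi_n(\Lambda_n)\ge2\lambda$, that*
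$$\Psi_n(A)\le C\mu_n(A)^{3/2}+\delta_n\quad\text{for all }A,\tag{3.1}$$
*and that*
$$\Psi_n(A\cup B\cup F)\le\Psi_n(A)+\Psi_n(B)+C\mu_n(F)^{1/2}+\beta_n(r)\tag{3.2}$$
*whenever $A,B,F$ are disjoint and $A,B$ are $r$-separated.*

*Then there are $c>0$ and, for all large $n$, sets $H_n\subseteq\Lambda_n$ with $\mu_n(H_n)\ge c$, such that the sequence $\nu_n:=\mu_n(\cdot\mid H_n)$ is concentrated and*
$$\Psi_n(H_n)-\Psi_n(H_n\setminus A)\ge c\,\mu_n(A)\quad\text{for all }A\subseteq H_n.\tag{3.3}$$

*Proof.* Among the sets of positive mass, let $H_n$ maximize the ratio
$$\frac{\Psi_n(A)-\delta_n}{\mu_n(A)^{5/4}}.$$
Call the maximum $\lambda_n$, and put $h_n:=\mu_n(H_n)$. For large $n$, the choice $A=\Lambda_n$ gives $\lambda_n\ge\lambda$, while (3.1) gives $\lambda_n\le Ch_n^{1/4}$. Hence $h_n\ge(\lambda/C)^4$. Moreover,
$$\Psi_n(A)\le\lambda_n\mu_n(A)^{5/4}+\delta_n\quad\text{for all }A,\text{ with equality for }A=H_n.\tag{3.4}$$
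(For sets of mass zero, use (3.1).) Thus for $A\subseteq H_n$,
$$\Psi_n(H_n)-\Psi_n(H_n\setminus A)\ge\lambda_n\big[h_n^{5/4}-(h_n-\mu_n(A))^{5/4}\big]\ge\lambda h_n^{1/4}\mu_n(A).$$
This proves (3.3).

Now suppose $A,B\subseteq H_n$ are $kr$-separated by $u$ and $j$. One of the $k$ disjoint strips
$$F=H_n\cap\{j+(i-1)r<u<j+ir\},\qquad 1\le i\le k,$$
has $\mu_n(F)\le1/k$. The rest of $H_n$ consists of two $r$-separated sets, of masses $a\ge\mu_n(A)$ and $a'\ge\mu_n(B)$. By (3.2) and (3.4),
$$\lambda_n\big[(a+a')^{5/4}-a^{5/4}-a'^{\,5/4}\big]\le\delta_n+Ck^{-1/2}+\beta_n(r).$$
The second derivative of $y^{5/4}$ is at least $5/16$ on $(0,1]$, so the bracket is at least $\frac5{16}aa'$. Therefore
$$\tfrac5{16}\,\lambda\,(\lambda/C)^8\,\kappa(\nu_n,kr)^2\le\delta_n+Ck^{-1/2}+\beta_n(r).$$
Let $n\to\infty$ and then $k,r\to\infty$. Since $\kappa(\nu_n,\cdot)$ is nonincreasing, $(\nu_n)$ is concentrated. ∎

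Note that $(\nu_n)$ is diffuse whenever $(\mu_n)$ is.

## 4 Truncation and an Inverse Theorem

The superscript $n$ will now be dropped from the random variables. Under (1.2) or (1.5), rescale each row so that
$$\mu_n(x):=EX_x^2\quad\text{is a probability measure on }\Lambda_n.\tag{4.1}$$
Then $K^{-1}\le\sigma_n^2\le K$, by (2.1) and (2.3).

Suppose (1.3) holds. There are positive numbers $\epsilon_n\to0$ with $\sum_xEX_x^2I(|X_x|>\epsilon_n)\to0$. In particular, $(\mu_n)$ is diffuse. Define
$$Y_x:=X_xI(|X_x|\le\epsilon_n)-EX_xI(|X_x|\le\epsilon_n),\qquad T(A):=\sum_{x\in A}Y_x.$$
Then $|Y_x|\le2\epsilon_n$ and $EY_x^2\le\mu_n(x)$. By (2.1) and (2.2),
$$\|S_n-T(\Lambda_n)\|_2\to0,\tag{4.2}$$
$$\|T(A)\|_2\le C\mu_n(A)^{1/2},\qquad\|T(A)\|_4\le C\mu_n(A)^{1/2}+o(1).\tag{4.3}$$
In this section, $C$ denotes constants and $o(1)$ denotes terms that tend to $0$ as $n\to\infty$. Both are uniform in the sets involved and in the parameters $u,j,\tau,q,r,s$ below.

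**Theorem 4.1.** *In either setting, suppose an array satisfies the mixing assumptions and (1.3), but not (1.4). Then along a subsequence there are sets $H_n$ with $\inf_n\mu_n(H_n)>0$ such that $\nu_n:=\mu_n(\cdot\mid H_n)$ is diffuse and concentrated.*

*If moreover $b\ge1$ and $\sum_rb^r\limsup_n\rho_n(r)<\infty$, then $\sum_rb^r\limsup_n\kappa(\nu_n,r)<\infty$.*

*Proof.* The argument is divided into five steps.

**Step 1: "A measure of non-normality".** For a centered real random variable $W\in L^2$, put
$$G(W):=e^{EW^2/2}\,Ee^{iW}.$$
Suppose $G(tT(\Lambda_n))\to1$ for every real $t$. Then by (4.2), $S_n\Rightarrow N(0,\sigma^2)$ along any subsequence on which $\sigma_n\to\sigma$, and (1.4) follows.

So there are a number $t$ and a subsequence along which $|G(tT(\Lambda_n))-1|$ is bounded away from $0$. We pass to that subsequence and, for the rest of this proof, write $T$ for $tT$. The bounds (4.3) remain valid. Define
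$$\Psi_n(A):=\log\big(1+|G(T(A))-1|\big).$$

**Step 2: "Extraction".** Taylor's formula gives
$$|G(W)-1|\le e^{EW^2/2}\Big(\tfrac16E|W|^3+\tfrac18(EW^2)^2\Big).$$
With (4.3), this yields (3.1).

The functional $G$ is Lipschitz on bounded subsets of $L^2$. Suppose $A,B$ are $r$-separated. By (2.4) and (4.3), both $|ET(A)T(B)|$ and $|Ee^{iT(A\cup B)}-Ee^{iT(A)}Ee^{iT(B)}|$ are at most $C\alpha_n(r)^{1/2}$. Hence, for $F$ disjoint from $A\cup B$,
$$\big|G(T(A\cup B\cup F))-G(T(A))\,G(T(B))\big|\le C\mu_n(F)^{1/2}+C\alpha_n(r)^{1/2}.$$
The map $z\mapsto\log(1+|z-1|)$ is 1-Lipschitz, and
$$1+|zw-1|\le(1+|z-1|)(1+|w-1|).$$
So (3.2) holds with $\beta_n(r)=C\alpha_n(r)^{1/2}$. Lemma 3.1 supplies the sets $H_n$ and proves the first assertion.

**Step 3: "Removing a level set".** By (3.3), every part of $H_n$ contributes to the non-normality in proportion to its mass. We now bound that contribution from above.

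Fix $u\in\mathcal U$, $j\in\mathbb R$, and integers $q\ge1$ and $r\ge s\ge1$. For $l\ge0$, put
$$A_l:=H_n\cap\{u\le j+l\},\qquad a_l:=\mu_n(A_l)^{1/2},\qquad R_l:=T(H_n\setminus A_l).$$
Let $U:=T(A_0)$. For $\tau\in[0,1]$, let $W:=R_0+\tau U$ and $\varphi:=Ee^{iW}$. Then
$$\frac{d}{d\tau}G(W)=i\,e^{EW^2/2}\,E[Uf(W)],\qquad\text{where } f(y):=e^{iy}-i\varphi y.\tag{4.4}$$
We estimate $E[Uf(R_s)]$ and $E[U(f(W)-f(R_s))]$ separately.

For the first, write
$$f(R_s)=\sum_{l=s}^{r-1}\big(f(R_l)-f(R_{l+1})\big)+f(R_r).$$
The $l$-th difference is measurable with respect to $\mathcal F(H_n\setminus A_l)$, and $H_n\setminus A_l$ is $l$-separated from $A_0$. Since $f$ is 2-Lipschitz, this difference has $L^2$ norm at most $Ca_{l+1}$. Also $\|f(R_r)\|_2\le C$ and $EU=0$. By (2.4),
$$|E[Uf(R_s)]|\le Ca_0\Big[\sum_{l=s}^{r-1}\rho_n(l)a_{l+1}+\rho_n(r)\Big].\tag{4.5}$$

For the second, let $U':=W-R_s=\tau U+T(A_s\setminus A_0)$. Then
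$$\big|f(W)-f(R_s)-iU'(e^{iR_s}-\varphi)\big|\le\tfrac12U'^{\,2}.$$
By (4.3) and Hölder's inequality,
$$E|U|U'^{\,2}\le Ca_0a_s^2+o(1),\qquad\|UU'\|_2\le Ca_0a_s+o(1).$$
The variable $e^{iR_s}-\varphi$ is within $Ca_{s+q}$, in $L^2$, of the centered variable $e^{iR_{s+q}}-Ee^{iR_{s+q}}$. The product $UU'$ is $\mathcal F(A_s)$-measurable, and $A_s$ is $q$-separated from $H_n\setminus A_{s+q}$. Using (2.4) and $a_s\le a_{s+q}$, we obtain
$$\big|E[U(f(W)-f(R_s))]\big|\le Ca_0a_s\big(a_{s+q}+\rho_n(q)\big)+o(1).\tag{4.6}$$

By (3.3), $ca_0^2\le|G(R_0+U)-G(R_0)|$. Integrate (4.4) over $\tau$ and insert (4.5) and (4.6). For nonnegative numbers, $a^2\le ay+\delta$ implies $a\le y+\sqrt\delta$. Therefore
$$a_0\le C\Big[\sum_{l=s}^{r-1}\rho_n(l)a_{l+1}+\rho_n(r)+a_s\big(a_{s+q}+\rho_n(q)\big)\Big]+o(1).\tag{4.7}$$

**Step 4: "A renewal inequality".** Put $\ell_n(r):=1$ for $r\le0$. For $r\ge1$, put
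$$\ell_n(r):=\sup\big\{\nu_n(u\le j)^{1/2}:\ u\in\mathcal U,\ j\in\mathbb R,\ \nu_n(u\ge j+r)\ge\tfrac12\big\}.$$
Let $\ell(r):=\limsup_n\ell_n(r)$ and $\rho(r):=\limsup_n\rho_n(r)$. For $r\ge1$ we have $\ell_n(r)\le\sqrt2\,\kappa(\nu_n,r)$, so $\ell(r)\to0$ by Step 2.

If $\nu_n(u\ge j+r)\ge\frac12$, then $a_l\le\ell_n(r-l)$ for every $l$, while $\nu_n(u\le j)^{1/2}\le Ca_0$. Take the supremum over such $(u,j)$ in (4.7) and let $n\to\infty$. With a constant $C_1$ independent of $q,r,s$,
$$\ell(r)\le C_1\sum_{l=s}^{r}\rho(l)\,\ell(r-l-1)+C_1\,\ell(r-s)\big[\ell(r-s-q)+\rho(q)\big].\tag{4.8}$$

Assume $\sum_lb^l\rho(l)<\infty$. Choose first $s$, and then $q$ and $r_0\ge s$, so that
$$C_1\sum_{l\ge s}b^{l+1}\rho(l)\le\tfrac14,\qquad C_1b^s\big[\ell(r-s-q)+\rho(q)\big]\le\tfrac14\quad\text{for all }r>r_0.$$
Let $L_N:=\sum_{r=-1}^Nb^r\ell(r)$. Multiplying (4.8) by $b^r$ and summing over $r_0<r\le N$ gives $L_N\le L_{r_0}+\frac12L_N$. Hence $\sum_{r\ge0}b^r\ell(r)<\infty$.

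**Step 5: "Return to $\kappa$".** Suppose $A\subseteq\{u\le j\}$ and $B\subseteq\{u\ge j+r\}$. Let $m$ be a median of $u$ under $\nu_n$, and let $k$ be the element of $\{0,\dots,r-1\}$ nearest to $\lfloor m-j\rfloor$.

Either $k=0$ or $m\ge j+k$. In both cases $\nu_n(A)^{1/2}\le\ell_n(k)$. Likewise, either $k=r-1$ or $m<j+k+1$. Using $-u$, we get $\nu_n(B)^{1/2}\le\ell_n(r-1-k)$. Consequently
$$\limsup_n\kappa(\nu_n,r)\le\sum_{k=0}^{r-1}\ell(k)\,\ell(r-1-k).$$
The sum in the second assertion is thus at most $b\big(\sum_{k\ge0}b^k\ell(k)\big)^2<\infty$. ∎

## 5 Counterexamples and Expanders

The counterexamples contain a hidden sign that slightly biases every site. A set of small mass carries little information about this sign, but the total sum detects it.

**Lemma 5.1.** *Suppose $(\mu_n)$ is diffuse and $0<\eta<1$. There is an array with $|X_x^{(n)}|=\mu_n(x)^{1/2}$ that satisfies (1.2) and (1.3) but not (1.4), and such that for all $n$ and all disjoint $A,B$,*
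$$\rho(\mathcal F(A),\mathcal F(B))\le\eta^2\sqrt{\mu_n(A)\mu_n(B)}.\tag{5.1}$$
*In particular, $\rho^*(X^{(n)},r)\le\eta^2\kappa(\mu_n,r)$ for all $n$ and $r$.*

*Proof.* Let $\Lambda_n$ be the support of $\mu_n$, and let $Z=\pm1$ with equal probabilities. Given $Z$, let $\xi_x\in\{-1,1\}$, $x\in\Lambda_n$, be independent with means $\eta Z\mu_n(x)^{1/2}$. Put $X_x:=\mu_n(x)^{1/2}\xi_x$.

Let $m_A:=E(Z\mid\mathcal F(A))$, and let $p_\pm$ be the mass function of $(\xi_x,\,x\in A)$ given $Z=\pm1$. Then $m_A=(p_+-p_-)/(p_++p_-)$. By Jensen's inequality,
$$1-Em_A^2\ge\Big(E\sqrt{1-m_A^2}\Big)^2=\Big(\sum\sqrt{p_+p_-}\Big)^2=\prod_{x\in A}\big(1-\eta^2\mu_n(x)\big)\ge1-\eta^2\mu_n(A).$$
Thus $\|m_A\|_2\le\eta\,\mu_n(A)^{1/2}$.

For centered $f\in L^2(\mathcal F(A))$ we have $E(f\mid Z)=Z\,E(fZ)=Z\,E(fm_A)$. If $g\in L^2(\mathcal F(B))$ is also centered, conditional independence gives $Efg=E(fm_A)\,E(gm_B)$. This proves (5.1), and hence (1.2).

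Given $Z$, the summands are independent and uniformly small. Their sum has conditional mean $\eta Z$ and conditional variance $1-\eta^2\sum_x\mu_n(x)^2\to1$. So $\sigma_n^2\to1+\eta^2$, condition (1.3) holds, and
$$Ee^{itS_n}\to e^{-t^2/2}\cos(\eta t).$$
This function has zeros, so the limit law is not normal, nor even infinitely divisible. ∎

*Proof of Theorem 1.3.* In both parts, Theorem 4.1 gives "if" and Lemma 5.1 gives "only if". Here we use $\alpha^*(r)\le\rho^*(r)$. ∎

**Lemma 5.2.** *Suppose $M$ has bounded geometry.*

(I) *If $M$ weakly contains an expander, then some diffuse sequence satisfies $\sup_n\kappa(\mu_n,r)\le Ce^{-cr}$ for all $r$, with constants $C,c>0$.*

(II) *If some diffuse sequence on $M$ is concentrated, then $M$ weakly contains an expander.*

*Proof.* (I) Let $\Gamma_n$ have degree at most $D$ and expansion $h$, and let the maps $f_n$ be $L$-Lipschitz. The images $\mu_n$ of the uniform measures on $\Gamma_n$ form a diffuse sequence.

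Suppose $\mathrm{dist}(A,B)\ge r$, and let $k$ be the largest integer less than $r/(2L)$. The $k$-neighborhoods of $f_n^{-1}(A)$ and $f_n^{-1}(B)$ are disjoint, so one of them has at most half the vertices. Passing to the 1-neighborhood multiplies the size of any set of at most half the vertices by at least $1+h/D$. Hence $\min(\mu_n(A),\mu_n(B))\le(1+h/D)^{-k}$.

(II) Choose $r$ such that $\kappa(\mu_n,r)<1/5$ for all large $n$. After a small perturbation that preserves this and diffuseness, we may assume that the masses are rational. Fix a large $n$, and write $\mu_n(x)=w(x)/N$ on the support, with positive integers $w(x)$.

Build a graph $\Gamma$ on $N$ vertices as follows. Replace each $x$ by a "cloud" of $w(x)$ vertices, carrying a graph from Theorem 2.3(I). Whenever $0<\mathrm{dist}(x,y)<r$, join the two clouds by a matching with $\min(w(x),w(y))$ edges. The degrees are at most $D:=D_0+V(r)$. The map $f$ that sends each cloud to its site takes adjacent vertices to points at distance less than $r$. Write $\partial P$ for the set of edges leaving $P$, and put
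$$\delta:=\frac1{20\,(1+(D+1)/h_0)}.$$
We claim that
$$|\partial P|>\delta N\quad\text{whenever }N/4\le|P|\le3N/4.\tag{5.2}$$

Suppose $P$ violates (5.2). Let $A$ be the set of sites whose cloud has more than half its vertices in $P$, and let $B$ be the rest of the support. By expansion inside the clouds, $P$ differs from $f^{-1}(A)$ in at most $\delta N/h_0$ vertices. Therefore
$$\sum_{\substack{x\in A,\ y\in B\\ \mathrm{dist}(x,y)<r}}\min(w(x),w(y))=|\partial f^{-1}(A)|\le\delta N(1+D/h_0).$$
From each pair in this sum, delete a site of smaller weight. What remains of $A$ and of $B$ is at distance at least $r$, and each part has mass at least $\frac14-\delta(1+(D+1)/h_0)=\frac15$. This contradicts the choice of $r$ and proves (5.2).

Now let $P$ be a largest set, possibly empty, with $|P|<N/4$ and $|\partial P|\le\delta|P|$. Let $\Gamma_n$ be the subgraph induced on its complement. Suppose a nonempty set $P'$ of at most half the vertices of $\Gamma_n$ had at most $\delta|P'|$ boundary edges in $\Gamma_n$. Then $|\partial(P\cup P')|\le\delta|P\cup P'|$ and $|P\cup P'|\le3N/4$. This would contradict either the maximality of $P$ or (5.2).

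So $\Gamma_n$ has expansion $\delta$, which does not depend on $n$. The restriction of $f$ to $\Gamma_n$ is $r$-Lipschitz, and each of its fibers has at most $\frac43|\Gamma_n|\max_x\mu_n(x)$ vertices. In particular $|\Gamma_n|\to\infty$, and $M$ weakly contains the expander $(\Gamma_n)$. ∎

*Proof of Theorem 1.1.* If $M$ weakly contains no expander, apply Lemma 5.2(II) and Theorem 1.3(I). Otherwise, apply Lemma 5.1 to the measures from Lemma 5.2(I). ∎

## 6 The Critical Mixing Rate

*Proof of Theorem 1.2(I).* We derive a differential equation for the characteristic function, as in the versions of Stein's method due to Tikhomirov [21] and Bolthausen [3]. The mixing inequality is applied once, to a sparse random set of sites, instead of site by site. This is what produces the square root of $V(r)$.

Use the normalization and truncation (4.1)–(4.3). Fix $r\in\mathbb N$ and $\delta\in(0,1)$, and put
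$$p:=\delta/V(r),\qquad O_x:=\{y\in\Lambda_n:\mathrm{dist}(x,y)<r\}.$$
Let $A$ contain each point of $\Lambda_n$ with probability $p$, independently of the other points and of the field. Let $B:=\Lambda_n\setminus\bigcup_{x\in A}O_x$. Write $\mathbf E$ for expectation over both $A$ and the field.

We have $\mathbf E\mu_n(A)=p$ and $\mathbf E\mu_n(\Lambda_n\setminus B)\le\delta$. By (2.1),
$$\mathbf E\big(T(\Lambda_n)-T(B)\big)^2\le K\delta.\tag{6.1}$$

**Step 1: "The mixing inequality".** Since $\mathrm{dist}(A,B)\ge r$, (2.1) and (2.4) give
$$\big|\mathbf E\,T(A)e^{itT(B)}\big|\le\rho_n(r)\sqrt{Kp}.\tag{6.2}$$
The conditional law of $A$ given $x\in A$ is the law of $A\cup\{x\}$. So after division by $p$, (6.2) reads
$$\Big|\sum_x\mathbf E\,Y_xe^{itT(B\setminus O_x)}\Big|\le\rho_n(r)\sqrt{KV(r)/\delta}.\tag{6.3}$$
Replace $e^{itT(B\setminus O_x)}$ by $e^{itT(B)}\big(1-itT(B\cap O_x)\big)$. The total error is at most
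$$t^2\epsilon_nK\sum_x\mu_n(O_x)\le t^2\epsilon_nKV(r)\to0.$$
The sum in (6.3) then becomes
$$\mathbf E\,T(\Lambda_n)e^{itT(B)}-it\,\mathbf E\,Qe^{itT(B)},\qquad Q:=\sum_{y\in B}W_y,\quad W_y:=Y_yT(O_y).\tag{6.4}$$

**Step 2: "$Q$ is nearly constant".** We have $\sum_yEW_y^2\le(2\epsilon_nV(r))^2\to0$. By greedy coloring, split $\Lambda_n$ into at most $V(2r)$ classes, each with mutual distances at least $2r$. Within a class, the sets $O_y$ are disjoint. So the field $(W_y)$ on a class has $\rho^\circ\le\rho^\circ(X^{(n)})$, and the indicators $I(y\in B)=I(A\cap O_y=\emptyset)$ on a class are independent.

Put $\tau_n:=\mathbf EQ$ and write
$$Q-\tau_n=\sum_{y\in B}(W_y-EW_y)+\sum_y\big(I(y\in B)-\mathbf EI(y\in B)\big)EW_y.$$
Class by class, apply (2.1) to the first sum, given $A$, and use independence in the second. This shows that $\mathbf E(Q-\tau_n)^2\to0$.

**Step 3: "The differential equation".** Let $\psi_n(t):=\mathbf Ee^{itT(B)}$. By (6.1), (6.3), (6.4) and Step 2,
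$$|\psi_n'(t)+t\tau_n\psi_n(t)|\le\sqrt{K\delta}+\rho_n(r)\sqrt{KV(r)/\delta}+(1+t^2)\,o(1),$$
where $o(1)$ depends on $r$ and $\delta$ but not on $t$.

By (1.6), for each $k\ge2$ there is $r_k$ with $V(r_k)\rho^*(r_k)^2<k^{-2}$. Take $r=r_k$ and $\delta=1/k$, where $k=k(n)\to\infty$ sufficiently slowly. Then $T(B)-T(\Lambda_n)\to0$ in $L^2$, and
$$\psi_n'(t)+t\tau_n\psi_n(t)\to0\quad\text{for every }t.$$

The sums $T(\Lambda_n)$ have bounded fourth moments. Consider any subsequence along which they converge in law, and let $\psi$ be the limiting characteristic function. Along it, $\psi_n\to\psi$ and $\psi_n'\to\psi'$ pointwise, and $\sigma_n^2$ converges to the variance of the limit. Evaluating at some $t\ne0$ with $\psi(t)\ne0$ shows that $\tau_n$ converges to a real number $\tau$. Hence $\psi'(t)=-t\tau\psi(t)$ for all $t$, and the limit is centered normal. Since $\sigma_n^2\ge K^{-1}$, (1.4) follows. ∎

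*Proof of Theorem 1.2(II).* On a graph of degree at most $D$, one has $V(r)\le3(D-1)^{r-1}$. So (b) implies (a), by part (I).

Suppose (b) fails. Then $\theta(r)\ge c(D-1)^{-r/2}$ for all $r$ and some $c>0$. Let $M$ be the disjoint union of a growing sequence of graphs $\Gamma_n$ from Theorem 2.3(II), and let $\mu_n$ be uniform on $\Gamma_n$. We claim that
$$\kappa(\mu_n,r)\le2(D-1)^{1-r/2}\quad\text{for all }n,r.\tag{6.5}$$
This is trivial for $r=1$. For $r\ge2$, we use the Chebyshev polynomials $\mathrm{Ch}_k$ of the first kind, as in the diameter bound of [15]. Put
$$g(z):=(z+D)\,\mathrm{Ch}_{r-2}\Big(\frac z{2\sqrt{D-1}}\Big).$$
The identity $\mathrm{Ch}_k\big(\frac12(y+y^{-1})\big)=\frac12(y^k+y^{-k})$, with $y=\sqrt{D-1}$, gives $g(D)\ge D(D-1)^{r/2-1}$. At every other eigenvalue of the adjacency matrix $\mathsf A$ of $\Gamma_n$, we have $|g|\le2D$.

Suppose $A,B\subseteq\Gamma_n$ are at distance at least $r$. Since $g$ has degree $r-1$, the functions $I_A$ and $g(\mathsf A)I_B$ are orthogonal in $L^2(\mu_n)$. Separating the constant eigenfunction from the others gives
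$$g(D)\,\mu_n(A)\mu_n(B)\le2D\sqrt{\mu_n(A)\mu_n(B)}.$$
This proves (6.5). Lemma 5.1, with $2(D-1)\eta^2\le c$, now gives an array that violates (a). ∎

The rows of this counterexample are exchangeable and, after rescaling, take only the values $\pm1$. So neither boundedness nor invariance under the automorphisms of the graphs changes the threshold.

## 7 Necessity of the Lindeberg Condition

*Proof of Theorem 1.4.* In both cases of the theorem, no diffuse sequence is concentrated (see Section 3 for the lattice). So (1.3) implies (1.4), by Theorem 4.1.

For the other assertions, normalize as in (4.1). By (1.7), $(\mu_n)$ is diffuse. Put $S(A):=\sum_{x\in A}X_x$. By (2.1),
$$P(|S(A)|>\varepsilon)\le K\varepsilon^{-2}\mu_n(A).\tag{7.1}$$

**Step 1: "Nearly independent blocks".** For disjoint sets $A_1,\dots,A_k\subseteq\Lambda_n$, let
$$\mathrm{dep}(A_1,\dots,A_k):=\sup\Big|E\prod_if_i-\prod_iEf_i\Big|,$$
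where $f_i$ is complex, $\mathcal F(A_i)$-measurable and bounded by $1$. Fix $\eta\in(0,1)$. Let $\Psi_n(A)$ be the minimum of
$$\mu_n\Big(A\setminus\bigcup_iA_i\Big)+\mathrm{dep}(A_1,\dots,A_k)$$
over all families, possibly empty, of disjoint subsets of $A$ with masses at most $\eta$.

Then $\Psi_n(A)\le\mu_n(A)$ always, and $\Psi_n(A)=0$ if $\mu_n(A)\le\eta$. So (3.1) holds with $C=\eta^{-1/2}$. Merging optimal families for $A$ and $B$ and using (2.4) gives (3.2) with $\beta_n(r)=16\alpha_n(r)$.

If $\Psi_n(\Lambda_n)$ were bounded away from $0$ along a subsequence, Lemma 3.1 would produce a diffuse concentrated sequence. Hence $\Psi_n(\Lambda_n)\to0$. Letting $\eta\to0$ slowly, we obtain disjoint sets $A_{n,1},\dots,A_{n,k_n}$ such that
$$\max_i\mu_n(A_{n,i})\to0,\qquad\mu_n\Big(\bigcup_iA_{n,i}\Big)\to1,\qquad\mathrm{dep}(A_{n,1},\dots,A_{n,k_n})\to0.\tag{7.2}$$

By (7.1) and (7.2), $Ee^{itS_n}-\prod_iEe^{itS(A_{n,i})}\to0$ for all $t$. Apply Theorem 2.2 to independent copies of the block sums, along subsequences on which $\sigma_n$ and the law of $S_n$ converge. It shows that all limit laws are infinitely divisible.

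From now on assume (1.4). Then the same theorem gives
$$\sum_iP\big(|S(A_{n,i})|>\varepsilon\big)\to0\quad\text{for all }\varepsilon>0.\tag{7.3}$$

**Step 2: "No cancellation inside the blocks".** In the metric setting, enumerate $M$ and regard it as a subset of $\mathbb Z^d$ with $d=1$. In both settings we then have $\bar\rho:=\sup_n\rho'(X^{(n)},1)<1$.

Fix $A\subseteq\Lambda_n$, a coordinate $v$, and a set $J\subseteq\mathbb Z$. Put $U:=S(A\cap\{x_v\in J\})$ and $U':=S(A)-U$. For $\varepsilon>0$, let
$$g(y):=\min\big(1,(|y|/\varepsilon-1)^+\big).$$
The correlation of $g(U)$ and $g(U')$ is at most $\bar\rho$, so
$$(1-\bar\rho^2)\operatorname{Var}g(U)\le E\big(g(U)-g(U')\big)^2.$$
Since $g$ is even, $|g(U)-g(U')|\le\min(1,|S(A)|/\varepsilon)$. This difference vanishes unless $|U|>\varepsilon$ or $|U'|>\varepsilon$. By (7.1), that event has probability at most $K\varepsilon^{-2}\mu_n(A)$, and the same number bounds $Eg(U)$. Hence for every $\varepsilon'>0$,
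$$P(|U|>2\varepsilon)\le Eg(U)^2\le\frac{P(|S(A)|>\varepsilon')+K\varepsilon'^{\,2}\varepsilon^{-4}\mu_n(A)}{1-\bar\rho^2}+K^2\varepsilon^{-4}\mu_n(A)^2.$$

Sum over $A=A_{n,i}$, let $n\to\infty$, and then let $\varepsilon'\to0$. We find that (7.3) persists when the blocks are intersected with $\{x_v\in J\}$, where $J$ may depend arbitrarily on $n$. Doing this once for each coordinate gives, for every $\varepsilon>0$,
$$\sup_{\Pi}\sum_iP\big(|S(A_{n,i}\cap\Pi)|>\varepsilon\big)\to0,\tag{7.4}$$
where $\Pi$ runs over all product sets $J_1\times\dots\times J_d$.

**Step 3: "Negligibility of the largest summand".** Choose $\Pi$ at random, putting each integer into each $J_v$ independently with probability $1/2$. Fix the values of the field and a site $x\in A$. Forcing each coordinate $x_v$ into or out of $J_v$ produces $2^d$ product sets $\Pi'$, and $X_x$ is a signed sum of the corresponding numbers $S(A\cap\Pi')$. So $|S(A\cap\Pi)|\ge2^{-d}|X_x|$ with probability at least $2^{-d}$.

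Taking for $x$ a site where $|X_x|$ is largest, and then averaging over the field, we get
$$\sum_iP\Big(\max_{x\in A_{n,i}}|X_x|>2^d\varepsilon\Big)\le2^d\sup_\Pi\sum_iP\big(|S(A_{n,i}\cap\Pi)|>\varepsilon\big).$$
The right side tends to $0$ by (7.4). The sites outside the blocks are handled by (7.2) and Chebyshev's inequality. Thus there are positive numbers $\epsilon_n\to0$ with
$$P\Big(\max_{x\in\Lambda_n}|X_x|>\epsilon_n\Big)\to0.\tag{7.5}$$

**Step 4: "Convergence of variance".** Put
$$X_x'':=X_xI(|X_x|>\epsilon_n),\qquad S_n'':=\sum_x(X_x''-EX_x''),\qquad S_n':=S_n-S_n''.$$
By Theorem 2.1, $(S_n')$ is bounded in $L^4$ and $(S_n'')$ is bounded in $L^2$. By (7.5), $S_n''$ equals the constant $-\sum_xEX_x''$ with probability tending to $1$. Since $S_n''$ is centered and bounded in $L^2$, this constant tends to $0$. So $S_n''\to0$ in probability, and hence in $L^{4/3}$.

It follows that $ES_n'S_n''\to0$ and that $S_n'/\sigma_n\Rightarrow N(0,1)$. By uniform integrability, $E(S_n')^2/\sigma_n^2\to1$. Therefore
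$$E(S_n'')^2=\sigma_n^2-E(S_n')^2-2ES_n'S_n''\to0.$$
Now (2.3) gives $\sum_x\operatorname{Var}X_x''\to0$. By the Cauchy–Schwarz inequality,
$$\operatorname{Var}X_x''\ge\big(1-P(|X_x|>\epsilon_n)\big)E(X_x'')^2.$$
With (7.5), this yields $\sum_xE(X_x'')^2\to0$, which implies (1.3). ∎

## 8 Generalization

For the CLT itself, the maximal correlation only needs to be less than 1 at some fixed distance, provided the variance of the total sum does not degenerate.

**Theorem 8.1.** *Suppose an array satisfies (1.3) and*
$$\sup_n\sigma_n^{-2}\sum_{x\in\Lambda_n}E\big(X_x^{(n)}\big)^2<\infty.\tag{8.1}$$
*Then (1.4) holds in each of the following cases:*

(a) *$M=\mathbb Z^d$, $\lim_r\sup_n\alpha(X^{(n)},r)=0$, and $\sup_n\rho'(X^{(n)},m)<1$ for some $m$.*

(b) *$M$ has bounded geometry and weakly contains no expander, (1.1) holds, and $\rho^*(m)<1$ for some $m$.*

(c) *$M$ has bounded geometry and (1.6) holds.*

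*Proof.* In case (a), Theorem 2.1 gives (2.1) and (2.2). In cases (b) and (c), after discarding finitely many rows, $\sup_n\rho^*(X^{(n)},m)<1$ for some $m$. Split $\Lambda_n$ into at most $V(m)$ classes with mutual distances at least $m$. Theorem 2.1 applies to each class, and Minkowski's inequality gives (2.1) and (2.2) with a larger constant.

In Section 4 and in the proof of Theorem 1.2(I), inequality (2.3) served only to bound $\sigma_n^2$ from below. That bound is now (8.1). So the proof of Theorem 4.1 applies, and it gives (a) and, with Lemma 5.2(II), also (b).

For (c), the only other use of (1.2) was in Step 2 of Section 6. There, take at most $V(2r+m)$ classes with mutual distances at least $2r+m$. The sets $O_y$ in one class are then at distance at least $m$ from one another, and the argument is unchanged. ∎

For $d=1$, case (a) is Theorem 2.1 of Peligrad [19]. For $d\ge2$, it strengthens Theorem 6.1 of Bradley and Tone [6], which requires lower bounds on the variances of sums over subsets of $\Lambda_n$ as well.
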